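\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{examplecont}{Example \ref{ex:cycle}}

\newcommand{\Rm}{\mathbb{R}}
\newcommand{\Zp}{\mathbb{Z}_{\geq 0}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Adm}{\mathcal{A}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{\LARGE \bf Feedback Rank and Optimal Support Bounds\\ for Continuous Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
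We study how many pure strategies the players of a continuous game need in equilibrium. Stein, Ozdaglar, and Parrilo showed that in a separable game of rank $\rho$ it is enough for player $i$ to use $\rho_i+1$ of them. We introduce the feedback rank $\kappa_i\leq\rho_i$, a minimum cut in the network of ranks of the interactions between groups of players, and prove that every continuous game, separable or not, has an equilibrium in which each player $i$ uses at most $\kappa_i+1$ pure strategies. After a generic perturbation, all equilibria obey this bound. We then show that the bound is optimal for every possible system of interaction ranks, and determine exactly which combinations of support sizes can be forced. In particular, the best bound in terms of $\rho$ is $\min\{\rho_i,\sum_{j\neq i}\rho_j\}+1$, and a player whose own payoff has rank $k$ needs only $k+1$ strategies, whatever the other payoffs are.
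\end{abstract}

\section{Introduction}

A game with compact strategy spaces and continuous payoffs has a mixed strategy Nash equilibrium \cite{glicksberg}, but it need not have one with finite support. The usual remedy is a rank condition on the payoffs. This approach goes back to Dresher, Karlin, and Shapley for zero-sum games \cite{dks}, and was used by Lipton, Markakis, and Mehta for bimatrix games \cite{lmm}. Stein, Ozdaglar, and Parrilo \cite{sop} extended it to any number of players. They attach to player $i$ a rank $\rho_i$, the dimension of his mixed strategy space as seen through the payoffs of the others. They prove that all the $\rho_i$ are finite exactly when the payoffs are finite sums of products, and that such a \emph{separable} game has an equilibrium in which player $i$ mixes among at most $\rho_i+1$ pure strategies.

The present paper finds the optimal form of this bound. The number $\rho_i$ measures how much player $i$ can affect the others. However, he is only compelled to randomize when his influence comes back to him, and the narrowest point on the way back can lie anywhere among the players. To locate it we record, for any two sets of players $I$ and $J$, the rank $r(I,J)$ of the effect of the strategies of $I$ on the incentives of $J$. The \emph{feedback rank} of player $i$ is the minimum cut
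\[
\kappa_i=\min\{r(I,J): I\cap J=\{i\},\ I\cup J=\{1,\ldots,n\}\}.
\]

Our first contribution is an upper bound (Theorem \ref{thm:main}). Every continuous game has an equilibrium in which each player $i$ uses at most $\kappa_i+1$ pure strategies, and for generic payoffs with the same ranks every equilibrium is of this kind. We always have $\kappa_i\leq\rho_i$, and $\kappa_i$ can be small when $\rho_i$ is infinite. For instance, a two-player game has a finitely supported equilibrium as soon as one of its two payoffs is separable. If all $n$ payoff tensors have rank at most $k$, the bound $(n-1)k+1$ obtained from \cite{sop} drops to $k+1$. The theorem of \cite{sop} also preserves the payoffs of a given equilibrium. We strengthen that assertion separately (Theorem \ref{thm:payoffs}), and show by example that it cannot hold with $\kappa_i$ in place of $\rho_i$.

Our second contribution is a complete converse (Theorem \ref{thm:optimal}). The upper bound comes from a system of linear inequalities on the support sizes. For every rank function $r$ and every nonnegative integer solution of this system, we construct a game with exactly that rank function whose \emph{only} equilibrium has those support sizes. Infinite ranks and infinite supports are covered as well. Hence $\kappa_i+1$ cannot be lowered for any $r$ and any $i$. The main difficulty is to exclude all equilibria with smaller supports when the interactions between the players are prescribed and cannot be split into independent cycles.

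Several lines of earlier work bear on these results. The closest is \cite{sop}, whose proof, like that of \cite{lmm}, applies Carath\'eodory's theorem to one player at a time. Kalyanaraman and Umans \cite{ku} give algorithms for sparse approximate equilibria of low-rank games. Garg, Jiang, and Mehta \cite{gjm} compute an equilibrium of a bimatrix game in polynomial time when just one matrix has bounded rank. For finite two-player games, our upper bound can also be deduced from the classical fact that equilibria of nondegenerate games have supports of equal size.

A second literature concerns generic finite games. Our use of Sard's theorem follows Harsanyi \cite{harsanyi}, and our use of Baire's theorem is in the style of Fort \cite{fort}. In a generic game the support sizes $d_i+1$ of an equilibrium satisfy $d_i\leq\sum_{j\neq i}d_j$; see McKelvey and McLennan \cite{mm}. Datta \cite{datta} and Hu, Wang, and Wang \cite{hww} give matching and flow criteria for the indifference equations of a generic graphical game to have isolated complex solutions. These conditions are the special cases of our inequalities which only record who depends on whom. Games with a prescribed unique equilibrium have been constructed by Gale and Gross \cite{gg}, Kreps \cite{kreps}, and Rehbeck \cite{rehbeck}, without prescribing the interaction ranks.

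Finally, minimum cuts of matrix ranks are familiar from information theory, where they give the capacity of the deterministic relay networks of Avestimehr, Diggavi, and Tse \cite{adt}. The linear algebra in Lemma \ref{lem:submatrix} is essentially that developed for those networks by Tabatabaei Yazdi and Savari \cite{ys}. We include a short proof.

Section \ref{sec:basic} defines the rank function and collects its properties. Section \ref{sec:upper} proves the upper bounds, and Section \ref{sec:lower} proves that they are optimal. Section \ref{sec:comp} gives an application to computation, and the last section concludes.

\section{Basic Theory of Interaction Ranks}
\label{sec:basic}

The set of players is $N=\{1,\ldots,n\}$. For a vector $d$ and $I\subseteq N$ we write $d(I)=\sum_{i\in I}d_i$. The subscripts $-i$ and $-ij$ indicate that the corresponding players are omitted. Norms of vectors are Euclidean, norms of matrices are operator norms, and $\Id$ is the identity matrix. The rank of an infinite matrix is the supremum of the ranks of its finite submatrices, and all infinite cardinalities are written $\infty$.

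\begin{definition}
A \textbf{continuous game} is given by nonempty compact metric spaces $C_i$ and continuous payoffs $u_i:C_1\times\cdots\times C_n\to\Rm$. It is \textbf{separable} if each $u_i$ is a finite sum of products $f_1(s_1)\cdots f_n(s_n)$ of continuous functions, and \textbf{polymatrix} if each $u_i$ is a sum of functions of $s_i$ and at most one other strategy.
\end{definition}

Let $\Delta_i$ be the set of Borel probability measures on $C_i$ with the weak* topology. Then $\Delta=\prod_i\Delta_i$ is compact and metrizable. We identify pure strategies with point masses and extend the payoffs multilinearly to finite signed measures. Thus $u_j(t-t',\sigma_{-j})$ is the gain to player $j$ from playing $t$ instead of $t'$. A profile $\sigma\in\Delta$ is a (Nash) \textbf{equilibrium} if, for every $j$, each point of $\supp\sigma_j$ maximizes $u_j(\cdot,\sigma_{-j})$.

Let $Z_i$ be the space of signed measures on $C_i$ of total mass zero. Let $Y_i$ be the space of signed measures $\mu$ with $u_j(\mu,s_{-i})=0$ for all $j\neq i$ and all $s_{-i}$. The \textbf{rank} defined in \cite{sop} is $\rho_i=\dim Z_i/(Z_i\cap Y_i)$. We will use a finer invariant.

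\begin{definition}
Fix base points $o_i\in C_i$. The \textbf{interaction matrix} $H(\sigma)$ at $\sigma\in\Delta$ has a row and a column for each pair consisting of a player and one of his pure strategies. Its entry in row $(j,t)$ and column $(i,s)$ is
\[
u_j(s-o_i,\;t-o_j,\;\sigma_{-ij})\quad\text{if }i\neq j,\qquad 0\quad\text{if }i=j.
\]
For a matrix $M$ indexed in this way, $M[I,J]$ denotes the block formed by the \emph{columns} of the players in $I$ and the \emph{rows} of the players in $J$. The \textbf{rank function} of the game is
\[
r(I,J)=\sup_{\sigma\in\Delta}\rank H(\sigma)[I,J]\in\Zp\cup\{\infty\},\qquad I,J\subseteq N.
\]
\end{definition}

The block $H(\sigma)[I,J]$ represents the bilinear form
\begin{equation}
\label{eq:form}
(\mu,\nu)\mapsto\sum_{i\in I,\ j\in J,\ i\neq j}u_j(\mu_i,\nu_j,\sigma_{-ij})
\end{equation}
on tuples of finitely supported measures of total mass zero. Hence $r$ does not depend on the base points. We drop the braces around singletons in its arguments.

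\begin{example}
\label{ex:cycle}
Let three players choose $x,y,z\in[-1,1]$, with payoffs
\[
u_1=F(z,x),\qquad u_2=G(x,y),\qquad u_3=\sum_{l=1}^k f^l(y)g^l(z),
\]
where all the functions are continuous. The only pairs with $r(i,j)\neq0$ can be $(1,2)$, $(2,3)$, and $(3,1)$, and $r(2,3)\leq k$. If $F=e^{zx}$ and $G=e^{xy}$, then $r(3,1)=r(1,2)=\infty$ and the game is not separable. We will see that it nevertheless has an equilibrium in which nobody uses more than $k+1$ strategies.
\end{example}

\begin{proposition}
\label{prop:basic}
\mbox{}
\begin{itemize}
\item[(a)] Adding to $u_j$ a continuous function of $s_j$ alone, or of $s_{-j}$ alone, does not change $r$. Restricting the players to nonempty compact subsets does not increase $r$.
\item[(b)] The function $r$ is monotone and subadditive in each argument, and $r(i,i)=0$.
\item[(c)] We have $r(i,N)\leq\rho_i$. If
\begin{equation}
\label{eq:ownrank}
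u_j(s)=b(s_j)+h(s_{-j})+\sum_{l=1}^k f^l(s_j)g^l(s_{-j})
\end{equation}
with continuous functions on the right, then $r(N,j)\leq k$.
\item[(d)] There is a single profile $\sigma^*$ with $\rank H(\sigma^*)[I,J]=r(I,J)$ for all $I$ and $J$.
\end{itemize}
\end{proposition}

\begin{proof}
The added functions in (a) cancel in every entry of $H(\sigma)$. A restriction, with base points chosen in the subsets, passes to a submatrix. Part (b) holds for the block ranks of any matrix with zero diagonal blocks.

For (c), the columns of $H(\sigma)[i,N]$ are the images of the measures $s-o_i$ under a linear map on $Z_i$ which vanishes on $Z_i\cap Y_i$. Under \eqref{eq:ownrank}, row $(j,t)$ is a combination of $k$ fixed vectors with coefficients $f^l(t)-f^l(o_j)$.

For (d), given $I$, $J$, and a positive integer $k\leq r(I,J)$, choose a $k\times k$ minor of $H(\sigma)[I,J]$ which is nonzero for some $\sigma$. This minor is continuous on the convex set $\Delta$ and polynomial on each line segment, so it is nonzero on an open dense set. By Baire's theorem these countably many sets have a common point.
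\end{proof}

\section{The Feedback Rank of a Continuous Game}
\label{sec:upper}

In this section we define the feedback rank and use it to bound the supports of equilibria. We first recall the result to be improved.

\begin{theorem}[Stein, Ozdaglar, and Parrilo {\cite[Theorem 3.3]{sop}}]
\label{thm:sop}
For every equilibrium of a separable game there is an equilibrium $\tau$ with the same payoffs such that $|\supp\tau_i|\leq\rho_i+1$ for all $i$.
\end{theorem}

Subsection \ref{subsec:bound} treats the existence of equilibria with small supports. Subsection \ref{subsec:payoffs} treats the additional requirement that the payoffs be preserved.

\subsection{Bound on the support of equilibrium strategies}
\label{subsec:bound}

\begin{definition}
The \textbf{feedback rank} of player $i$ is
\[
\kappa_i=\min\{r(I,J): I\cup J=N,\ I\cap J=\{i\}\}.
\]
A vector $d\in\Zp^n$ is \textbf{admissible} if
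\begin{equation}
\label{eq:adm}
d(I)+d(J)-d(N)\leq r(I,J)\qquad\text{for all }I,J\subseteq N.
\end{equation}
We write $\Adm$ for the set of admissible vectors and $\overline{\Adm}$ for its closure in the compact space $(\Zp\cup\{\infty\})^n$. A profile $\sigma$ is \textbf{sparse} if there is a $d\in\overline{\Adm}$ with $|\supp\sigma_i|\leq d_i+1$ for all $i$.
\end{definition}

When $I\cup J=N$ and $I\cap J=\{i\}$, the left side of \eqref{eq:adm} is $d_i$. Therefore every $d\in\overline{\Adm}$ satisfies $d\leq\kappa$. The two extreme cuts give
\begin{equation}
\label{eq:extreme}
\kappa_i\leq r(i,N)\leq\rho_i,\qquad \kappa_i\leq r(N,i)\leq\sum_{j\neq i}r(j,i)\leq\sum_{j\neq i}\rho_j.
\end{equation}

Let $\mathcal B$ be the Banach space of tuples $b=(b_1,\ldots,b_n)$ of continuous functions $b_i:C_i\to\Rm$, with the sup norm. We write $u+b$ for the game with payoffs $u_i(s)+b_i(s_i)$. All these games have the same rank function.

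\begin{theorem}
\label{thm:main}
Every continuous game has a sparse equilibrium. In particular, it has an equilibrium $\sigma$ with
\[
|\supp\sigma_i|\leq\kappa_i+1\qquad\text{for all }i.
\]
Moreover, for all $b$ in a dense $G_\delta$ subset of $\mathcal B$, every equilibrium of $u+b$ is sparse.
\end{theorem}

We begin with finite games, where \eqref{eq:adm} expresses the nonsingularity of a Jacobian.

\begin{lemma}
\label{lem:finite}
If the game is finite, then for Lebesgue almost every $b$, each equilibrium $\sigma$ of $u+b$ has an admissible vector $d=(|\supp\sigma_i|-1)_{i\in N}$.
\end{lemma}

\begin{proof}
There are finitely many choices of supports $S_i$, so fix one. Put $d_i=|S_i|-1$ and $D=d(N)$. The zero vector is admissible, so assume $D>0$. Take base points $o_i\in S_i$, and write the profiles with these supports as
\[
\sigma_i=o_i+\sum_{s\in S_i\setminus\{o_i\}}x_{i,s}\,(s-o_i),
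\]
where $x$ ranges over an open subset of $\Rm^D$. Define a polynomial map $\Phi$ to $\Rm^D$ by $\Phi_{j,t}(x)=u_j(t-o_j,\sigma_{-j})$ for $t\in S_j\setminus\{o_j\}$. If $\sigma$ is an equilibrium of $u+b$, then $\Phi_{j,t}(x)=b_j(o_j)-b_j(t)$ for all $(j,t)$.

The right side is a surjective linear function of $b$. By Sard's theorem it is a regular value of $\Phi$ for almost every $b$. For such $b$ the Jacobian of $\Phi$ at $x$ is nonsingular. This Jacobian is a submatrix of $H(\sigma)$ with $d_i$ rows and $d_i$ columns for each player $i$. We obtain its $[I,J]$ block by deleting $D-d(I)$ columns and $D-d(J)$ rows, and each deletion lowers the rank by at most one. Hence $r(I,J)\geq d(I)+d(J)-D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
First, the set $\mathcal S$ of sparse profiles is closed. Indeed, $\overline{\Adm}$ is compact. For finite $m$, the measures on $C_i$ supported on at most $m$ points form a closed set, since they are a continuous image of the product of a simplex and $C_i^m$.

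Next we show that the set $\mathcal G$ of those $b$ for which all equilibria of $u+b$ are sparse is dense. Fix $b$ and $\epsilon>0$, and let $v=u+b$. By uniform continuity,
\[
\pi_i(s,t)=\dist(s,t)+\max_{s_{-i}}|v_i(s,s_{-i})-v_i(t,s_{-i})|
\]
is a metric which induces the given topology on $C_i$. Choose a finite $\epsilon$-net $F_i$ for $\pi_i$. By Lemma \ref{lem:finite} and Proposition \ref{prop:basic}(a), there are arbitrarily small functions $\beta_i:F_i\to\Rm$ such that all equilibria of the game $v+\beta$ on $\prod_iF_i$ lie in $\mathcal S$. Take $\beta_i$ small enough to be bounded by $\epsilon$ and $\frac12$-Lipschitz for $\pi_i$, and extend it to $C_i$ with the same two properties. Set
\[
b_i'(s)=b_i(s)+\beta_i(s)-2\pi_i(s,F_i),
\]
so that $\|b'-b\|\leq3\epsilon$. Suppose $s\notin F_i$ and $t$ is a nearest point of $F_i$. In the game $u+b'$, switching from $s$ to $t$ gains player $i$ at least $(2-1-\frac12)\pi_i(s,t)>0$, whatever the others do. So every equilibrium of $u+b'$ is supported on $\prod_iF_i$, where this game agrees with $v+\beta$. Thus $b'\in\mathcal G$.

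Now take $b^m\in\mathcal G$ tending to $0$, and an equilibrium of each game $u+b^m$ \cite{glicksberg}. The set of pairs $(b,\sigma)$ such that $\sigma$ is an equilibrium of $u+b$ is closed. Hence any limit point of these equilibria is an equilibrium of $u$, and it lies in $\mathcal S$.

Finally, fix a metric on $\Delta$. Let $\mathcal U_m$ be the set of $b$ for which every equilibrium of $u+b$ is at distance less than $1/m$ from $\mathcal S$. The closedness just noted and the compactness of $\Delta$ show that $\mathcal U_m$ is open. Since $\mathcal G=\bigcap_m\mathcal U_m$, the proof is complete.
\end{proof}

The same limiting argument finds a sparse equilibrium in any closed set of equilibria which is robust, in the sense that each of its neighborhoods contains an equilibrium of $u+b$ for all small $b$.

\begin{corollary}
\label{cor:own}
Suppose that for each player $j$ in some subset of $N$, the payoff $u_j$ has the form \eqref{eq:ownrank} with $k=k_j$. Then there is an equilibrium in which each of these players uses at most $k_j+1$ pure strategies, regardless of the remaining payoffs. If $n=2$ and one payoff has this form, then there is an equilibrium in which both players use at most $k+1$ pure strategies.
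\end{corollary}

\begin{proof}
We have $\kappa_j\leq r(N,j)\leq k_j$ by Proposition \ref{prop:basic}(c). For two players, $\kappa_1=\kappa_2=\min\{r(1,2),r(2,1)\}$.
\end{proof}

In particular, if each payoff is a sum of $k$ products $f_1(s_1)\cdots f_n(s_n)$, then $k+1$ strategies per player suffice for any $n$, whereas $\rho_i$ can be as large as $(n-1)k$. The value $k+1$ is attained by the zero-sum game whose matrix is the identity of order $k+1$ with $1/(k+1)$ subtracted from each entry. This matrix has rank $k$, and the unique equilibrium is uniform.

\begin{examplecont}[cont'd]
Here $\kappa_2\leq r(2,N)\leq k$ and $\kappa_3\leq r(N,3)\leq k$. For player $1$ both extreme cuts may be infinite, but
\[
\kappa_1\leq r(\{1,2\},\{1,3\})\leq r(1,3)+r(2,1)+r(2,3)\leq k.
\]
So the rank of the interaction between players $2$ and $3$ bounds the support of player $1$ as well.
\end{examplecont}

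\begin{example}
The bound also improves on both polynomial examples of \cite{sop}. Their two-player game has $\rho=(1,3)$, so by \eqref{eq:extreme} the support bounds $(2,4)$ become $(2,2)$. With $g=1+2x+3x^2$, their three-player game is
\[
u_1=(1+2yz+3y^2z^2)g,\qquad u_2=6+(1+2y+3z^2)g,\qquad u_3=-(z+2yz+3yz^2)g,
\]
and $\rho=(1,2,2)$. Proposition \ref{prop:basic}(c) gives $r(N,1)\leq1$ and $r(N,2)\leq1$. Since $r(3,2)=0$, we also have $r(3,N)\leq1$. The bounds $(2,3,3)$ therefore become $(2,2,2)$.
\end{example}

To describe when the feedback rank is finite, let $G_\infty$ be the directed graph on $N$ with an arc $i\to j$ whenever $r(i,j)=\infty$.

\begin{proposition}
\label{prop:cycle}
We have $\kappa_i=\infty$ if and only if $i$ lies on a directed cycle of $G_\infty$. Consequently, if $G_\infty$ is acyclic, the game has a finitely supported equilibrium.
\end{proposition}

\begin{proof}
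Suppose $i$ lies on a cycle, and let $(I,J)$ be a cut as in the definition of $\kappa_i$. Follow the cycle out of $i$ until it first arrives at a vertex of $J$. The last arc traversed starts in $I$, so $r(I,J)=\infty$. If $i$ lies on no cycle, let $I$ consist of $i$ and the vertices reachable from it, and let $J=(N\setminus I)\cup\{i\}$. No arc leads from $I$ to $J$, so $r(I,J)<\infty$ by subadditivity.
\end{proof}

\subsection{Preserving the payoffs of a given equilibrium}
\label{subsec:payoffs}

For $\sigma\in\Delta$, consider the span, modulo constants, of the functions
\begin{equation}
\label{eq:functions}
s_i\mapsto u_j(s_i,t,\sigma_{-ij}),\qquad j\neq i,\quad t\in C_j.
\end{equation}
Let $\lambda_i$ be the supremum over $\sigma$ of its dimension. These functions annihilate $Z_i\cap Y_i$. They are spanned, modulo constants, by the rows of $H(\sigma)[i,N]$ and the $n-1$ functions with $t=o_j$. Hence
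\[
\lambda_i\leq\min\{\rho_i,\ r(i,N)+n-1\}.
\]
The first inequality can be far from tight. If $u_1=u_2=0$ and $u_3=ze^{xy}$ on $[-1,1]^3$, then $\lambda_1=1$ and $\rho_1=\infty$. The next result thus contains Theorem \ref{thm:sop}. Its proof is the Carath\'eodory argument of \cite{lmm,sop}, applied with the other strategies held fixed.

\begin{theorem}
\label{thm:payoffs}
For every equilibrium $\sigma$ of a continuous game there is an equilibrium $\tau$ with the same payoffs such that $\supp\tau_i\subseteq\supp\sigma_i$ and $|\supp\tau_i|\leq\lambda_i+1$ for all $i$.
\end{theorem}

\begin{proof}
Fix $i$ with $\lambda_i<\infty$. Let $g=(g^1,\ldots,g^k)$, with $k\leq\lambda_i$, be functions of the form \eqref{eq:functions} which span all of them modulo constants. The vector $\int g\,d\sigma_i$ lies in the convex hull of the compact set $g(\supp\sigma_i)$. By Carath\'eodory's theorem it equals $\int g\,d\tau_i$ for a probability measure $\tau_i$ on at most $k+1$ points of $\supp\sigma_i$.

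Replacing $\sigma_i$ by $\tau_i$ does not change the payoff of any pure strategy of any other player, and $\tau_i$ is supported on best responses. So the new profile is an equilibrium with the same payoffs. Repeat this for each $i$ with $\lambda_i<\infty$.
\end{proof}

\begin{example}
\label{ex:payoffs}
In Theorem \ref{thm:payoffs}, $\lambda_i$ cannot be replaced by $\lambda_i-1$ or by any function of $\kappa$. Let $C_1=C_2=\{0,\ldots,k\}$, let $u_1=0$, and let $u_2$ be $1$ if $s_1=s_2$ and $0$ otherwise. Then $\kappa=(0,0)$ and $\lambda_1=k$. The uniform profile is an equilibrium which pays player $2$ the amount $1/(k+1)$. In any equilibrium player $2$ earns $\max_s\sigma_1(s)$, so this payoff requires player $1$ to use all $k+1$ strategies.
\end{example}

\section{Characterization of Support Sizes}
\label{sec:lower}

We now show that Theorem \ref{thm:main} extracts all the information about support sizes which the rank function contains.

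\begin{theorem}
\label{thm:optimal}
Let $r$ be the rank function of any continuous game.
\begin{itemize}
\item[(a)] For every $d\in\Adm$ there is a continuous polymatrix game with rank function $r$ which has a unique equilibrium $\sigma$, and $|\supp\sigma_i|=d_i+1$ for all $i$. If $r(N,N)<\infty$, the game can be taken to be finite, or to have polynomial payoffs on $[-1,1]^n$.
\item[(b)] For every $d\in\overline{\Adm}$ there is a continuous game with rank function $r$ in which every equilibrium $\sigma$ has $|\supp\sigma_i|\geq d_i+1$ for all $i$.
\item[(c)] For every $i$ there is a $d\in\overline{\Adm}$ with $d_i=\kappa_i$.
\end{itemize}
Consequently, the bound $\kappa_i+1$ cannot be lowered for any rank function and any player.
\end{theorem}

The proof has three parts. We first convert an admissible vector into a nonsingular submatrix $A$ of the interaction matrix. We then build a game whose players interact through $A$ and whose only equilibrium has the desired supports. Finally, we add dominated strategies to restore the full rank function.

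\subsection{Admissible vectors and nonsingular submatrices}

We use Rado's theorem \cite{rado} in the following form. Given finitely many finite families of vectors, each with a nonnegative integer demand, one can select the demanded number of vectors from each family so that all the selected vectors are linearly independent if and only if every collection of the families spans a space of dimension at least its total demand. Let $\sigma^*$ be as in Proposition \ref{prop:basic}(d).

\begin{lemma}
\label{lem:submatrix}
\mbox{}
\begin{itemize}
\item[(a)] A vector $d\in\Zp^n$ is admissible if and only if $H(\sigma^*)$ has a nonsingular submatrix with exactly $d_j$ rows and $d_j$ columns for each player $j$. (The empty matrix counts as nonsingular.)
\item[(b)] For every integer $k$ with $0\leq k\leq\kappa_i$ there is an admissible $d$ with $d_i=k$.
\end{itemize}
\end{lemma}

\begin{proof}
The ``if'' part of (a) is the deletion argument from Lemma \ref{lem:finite}. For the rest, put $q=d(N)$ in (a) and $q=k$ in (b). Choose a finite submatrix $M$ of $H(\sigma^*)$, with the same number $m_j$ of rows and of columns for player $j$, such that
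\[
\rank M[I,J]\geq\min\{r(I,J),q\}\qquad\text{for all }I,J.
\]
Let $X_j$ be the family of columns of $M$ belonging to $j$, and let $U_j$ be the family of standard unit vectors indexed by the rows of $j$. The families $X_i$ for $i\in I$ and $U_j$ for $j\notin J$ together span a space of dimension
\begin{equation}
\label{eq:span}
m(N\setminus J)+\rank M[I,J].
\end{equation}
A basis of $\Rm^{m(N)}$ selected from these families determines a nonsingular submatrix of $M$. It consists of the selected columns and of the rows whose unit vectors were not selected.

For (a), note that $d_j\leq\min\{r(N,j),q\}\leq m_j$. Demand $d_j$ vectors from $X_j$ and $m_j-d_j$ from $U_j$. By \eqref{eq:span}, Rado's condition reads $\rank M[I,J]\geq d(I)-d(N\setminus J)$. This follows from \eqref{eq:adm}, since the right side is also at most $q$.

For (b), note that $k\leq\min\{r(i,N),q\}\leq m_i$. Demand $k$ vectors from $X_i$, $m_i-k$ from $U_i$, and $m_j$ from the combined family $X_j\cup U_j$ for each $j\neq i$. If a collection omits $X_i$ or contains $U_i$, its unit vectors alone meet its total demand. Any other collection consists of $X_i$ and the combined families of some set $L\subseteq N\setminus\{i\}$. It spans a space of dimension
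\[
m(L)+\rank M[L\cup\{i\},N\setminus L]\geq m(L)+\min\{\kappa_i,k\}=m(L)+k,
\]
as required. The resulting submatrix has equally many rows and columns for each player, and $k$ of each for player $i$. Now apply (a).
\end{proof}

\subsection{Games with a unique equilibrium}

In the game to be constructed, each player observes a linear signal and responds to it. An equilibrium will be an approximate solution of an equation $y=A\varphi(y)$. We need $\varphi$ to be very steep near the origin in order to force randomization, and bounded because the strategy spaces are compact. The following lemma passes from one regime to the other without creating a second solution. Adjusting a diagonal matrix one entry at a time is reminiscent of the stabilization theorem of Fisher and Fuller \cite{ff}, but here no condition on principal minors is needed.

\begin{lemma}
\label{lem:bend}
Let $A$ be a real $D\times D$ matrix and let $T>0$. There are a diagonal matrix $K_0$ with diagonal entries $\pm T$, a constant $c>0$, and continuous compactly supported functions $\varphi^l:\Rm\to\Rm$ such that the map $\varphi(y)=(\varphi^1(y^1),\ldots,\varphi^D(y^D))$ satisfies
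\[
\varphi(y)=K_0y\quad\text{for }|y|\leq1,\qquad |y-A\varphi(y)|\geq c|y|\quad\text{for all }y\in\Rm^D.
\]
\end{lemma}

\begin{proof}
For diagonal $K$, the function $\det(\Id-AK)$ is affine in each diagonal entry separately, and it equals $1$ at $K=0$. Starting from $K=0$, move the entries one after another to $T$ or to $-T$, each time in a direction in which the determinant does not decrease. Call the endpoint $K_0$. Running this path backwards gives diagonal matrices $K(t)$, $t\in\Rm$, with
\[
K(t)=K_0\ \text{ for }t\leq0,\qquad K(t)=0\ \text{ for }t\geq1,\qquad\det(\Id-AK(t))\geq1,
\]
whose diagonal entries $K^l(t)$ are Lipschitz with some constant $\Lambda$. By compactness there is a $c>0$ with $|(\Id-AK(t))y|\geq2c|y|$ for all $t$ and $y$.

Choose $\eta>0$ with $\|A\|\Lambda\eta\sqrt D\leq c$, and define
\[
\varphi^l(z)=K^l(\eta\log|z|)\,z,\qquad\varphi^l(0)=0.
\]
This function is continuous, agrees with $K_0^lz$ for $|z|\leq1$, and vanishes for $|z|\geq e^{1/\eta}$. Given $y\neq0$, put $t=\eta\log|y|$. For each nonzero coordinate $y^l$,
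\[
|\varphi^l(y^l)-K^l(t)y^l|\leq\Lambda\eta\,|y^l|\log\frac{|y|}{|y^l|}\leq\Lambda\eta|y|,
\]
and for a zero coordinate the left side vanishes. Therefore
\[
|y-A\varphi(y)|\geq|(\Id-AK(t))y|-\|A\|\Lambda\eta\sqrt D\,|y|\geq c|y|.\qedhere
\]
\end{proof}

\begin{proposition}
\label{prop:force}
Let $A$ be a nonsingular matrix with blocks $A_{ji}$ of size $d_j\times d_i$, and suppose $A_{ii}=0$ for all $i$. There are finite sets $P_i\subset\Rm^{d_i}$ and maps $\varphi_i:P_i\to\Rm^{d_i}$ such that the game on $\prod_iP_i$ with payoffs
\begin{equation}
\label{eq:guess}
w_j(p)=2\Big\langle p_j,\sum_{i\neq j}A_{ji}\varphi_i(p_i)\Big\rangle-|p_j|^2
\end{equation}
has a unique equilibrium, in which each player $j$ uses exactly $d_j+1$ strategies.
\end{proposition}

\begin{proof}
A player with $d_j=0$ has a single strategy and can be ignored, so assume that all $d_j\geq1$. Put $D=d(N)$, fix $T>4D\|A^{-1}\|$, and apply Lemma \ref{lem:bend}. Since $\varphi$ acts coordinatewise, it splits into maps $\varphi_i$ on the blocks $\Rm^{d_i}$. It is bounded and uniformly continuous. Let $\omega$ be its modulus of continuity and let $R=\|A\|\sup|\varphi|$. Choose $\delta>0$ so small that
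\begin{equation}
\label{eq:delta}
c^{-1}\|A\|\,\omega(2\delta\sqrt n)+2\delta\sqrt n\leq1.
\end{equation}
Let $P_j$ consist of the $d_j+1$ vertices of a regular simplex centered at the origin with circumradius $\delta$, together with finitely many points of norm greater than $\delta$. Choose the latter so that every point of norm at most $R$ is within $2\delta$ of $P_j$.

Consider any equilibrium. Let $p$ be the random pure profile it generates, and put
\[
y=A\,\Ex\varphi(p),\qquad\bar p=\Ex p.
\]
Then $|y|\leq R$. Because $A_{jj}=0$, the expected payoff of a strategy $q\in P_j$ is $2\langle q,y_j\rangle-|q|^2=|y_j|^2-|q-y_j|^2$. So every strategy $p_j$ in the support is a nearest point of $P_j$ to $y_j$. In particular $|p_j-y_j|\leq2\delta$.

\emph{The equilibrium lies where $\varphi$ is linear.} Since $|p-y|\leq2\delta\sqrt n$ on the support,
\[
c|y|\leq|y-A\varphi(y)|=|A\,\Ex[\varphi(p)-\varphi(y)]|\leq\|A\|\,\omega(2\delta\sqrt n).
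\]
By \eqref{eq:delta}, $|p|\leq1$ on the support. Hence $y=AK_0\bar p$, which gives
\begin{equation}
\label{eq:small}
|\bar p|\leq\|A^{-1}\|\,|y|/T.
\end{equation}

\emph{The signal $y$ vanishes.} We claim that every $p_j$ in the support satisfies
\begin{equation}
\label{eq:large}
\langle p_j,y_j\rangle\geq|y_j|^2/(4D).
\end{equation}
If $|y_j|>4\delta$, then $\langle p_j,y_j\rangle\geq|y_j|^2-2\delta|y_j|\geq|y_j|^2/2$. Suppose instead that $|y_j|\leq4\delta$. The simplex has inradius $\delta/d_j$, so one of its vertices $q$ has $\langle q,y_j\rangle\geq\delta|y_j|/d_j\geq|y_j|^2/(4D)$. Since $p_j$ earns at least as much as $q$ and $|p_j|\geq|q|$, we have $\langle p_j,y_j\rangle\geq\langle q,y_j\rangle$. This proves \eqref{eq:large}. Taking expectations, summing over $j$, and using \eqref{eq:small}, we get
\[
\frac{|y|^2}{4D}\leq\langle\bar p,y\rangle\leq\frac{\|A^{-1}\|}{T}|y|^2.
\]
By the choice of $T$ this forces $y=0$, and then $\bar p=0$ by \eqref{eq:small}.

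The nearest points of $P_j$ to the origin are the vertices of the simplex, and the only distribution on them with mean zero is the uniform one. So this profile is the only possible equilibrium. It is an equilibrium because every finite game has one.
\end{proof}

Before returning to general rank functions, we settle the question in terms of the rank of \cite{sop}.

\begin{corollary}
\label{cor:rho}
Let $\rho\in\Zp^n$ and put $d_i=\min\{\rho_i,\sum_{j\neq i}\rho_j\}$. Every continuous game of rank at most $\rho$ has an equilibrium with $|\supp\sigma_i|\leq d_i+1$ for all $i$. Some finite game of rank at most $\rho$ has a unique equilibrium, in which equality holds for all $i$ at once.
\end{corollary}

\begin{proof}
The bound follows from Theorem \ref{thm:main} and \eqref{eq:extreme}. For the example, let $D=d(N)$. Either $d=\rho$, or exactly one coordinate of $\rho$ has been lowered to the sum of the others. In both cases $\max_id_i\leq D/2$. Arrange $D$ coordinates around a circle in consecutive blocks of lengths $d_i$. Rotation by $\max_id_i$ places moves every coordinate out of its block, so its permutation matrix $A$ has zero diagonal blocks. Apply Proposition \ref{prop:force}. In \eqref{eq:guess} the other payoffs depend on $p_i$ only through $\varphi_i(p_i)\in\Rm^{d_i}$, and they do so affinely. Hence the rank of player $i$ is at most $d_i\leq\rho_i$.
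\end{proof}

\subsection{Realizing an arbitrary rank function}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
(a) Let $u$ be a game with rank function $r$, and write $B_{ij}(\mu,\nu)=u_j(\mu,\nu,\sigma^*_{-ij})$. Take the submatrix $A$ of $H(\sigma^*)$ provided by Lemma \ref{lem:submatrix}(a). Define a linear map $\alpha_i:\Rm^{d_i}\to Z_i$ by sending the unit vectors to the measures $s-o_i$, where $(i,s)$ runs over the columns of $A$ belonging to $i$. Define $\gamma_j$ in the same way from the rows. Then
\[
B_{ij}(\alpha_ix,\gamma_jp)=\langle p,A_{ji}x\rangle\qquad(i\neq j).
\]
Let $P_i$ and $\varphi_i$ come from Proposition \ref{prop:force}. The new strategy space of player $i$ is the disjoint union of $P_i$ and $C_i$. To each strategy $a$ assign two measures and a cost,
\[
(\mu_i(a),\nu_i(a),c_i(a))=
\begin{cases}
(\alpha_i\varphi_i(a),\ 2\gamma_ia,\ |a|^2)&\text{if }a\in P_i,\\
(a-o_i,\ a-o_i,\ \Theta)&\text{if }a\in C_i,
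\end{cases}
\]
and define the continuous polymatrix payoffs
\[
u_j'(a_1,\ldots,a_n)=\sum_{i\neq j}B_{ij}(\mu_i(a_i),\nu_j(a_j))-c_j(a_j).
\]
On $\prod_iP_i$ this is the game \eqref{eq:guess}. For a large constant $\Theta$, all strategies in $C_j$ are strictly dominated by a strategy in $P_j$. So the equilibrium is unique and has the required supports.

With base points $o_i$, the interaction matrix of $u'$ has the entries $B_{ij}(\mu_i(a),\nu_j(a'))$ off the diagonal blocks, at every profile. These are values of the form \eqref{eq:form} at $\sigma^*$, so the block ranks are at most $r$. The matrix contains $H(\sigma^*)$, so they equal $r$. If $r(N,N)<\infty$, we can replace each $C_i$ by a finite subset which contains $o_i$ and retains all the block ranks. The game is then finite.

To make this finite game polynomial, identify the strategies of a player with distinct nodes $z^1,\ldots,z^m\in[-1,1]$. Let $\ell^a$ be the Hermite interpolation polynomial of degree less than $2m$ which is $1$ at $z^a$, is $0$ at the other nodes, and has derivative zero at all nodes. By uniqueness of interpolation, $\sum_a\ell^a=1$. Let a point $s\in[-1,1]$ act as the signed combination of the old strategies with weights $\ell^a(s)$, and charge the player an additional cost $\Theta'\prod_a(s-z^a)^2$. Do this for every player. The new rows and columns of the interaction matrix are combinations of old ones of the same player, so the rank function is unchanged. If $z$ is a node nearest to $s$, then before the new cost the payoffs of $s$ and $z$ differ by $O(|s-z|^2)$, uniformly in the other strategies. The product $\prod_a(s-z^a)^2$ is at least a positive constant times $|s-z|^2$. For large $\Theta'$ every point other than a node is therefore strictly dominated, and the equilibrium is unchanged.

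(b) Choose $d'\in\Adm$ which agrees with $d$ in all the finite coordinates of $d$, and let $\Gamma^0$ be the game from (a) for $d'$. If $d=d'$ we are done. Otherwise, each $i$ with $d_i=\infty$ has $\kappa_i=\infty$, and so lies on a simple cycle of $G_\infty$ by Proposition \ref{prop:cycle}. For each such $i$ and each $k\geq1$, apply Proposition \ref{prop:force} with block sizes $k$ on the cycle and $0$ elsewhere. Take $A_{j'j}=\Id$ for each arc $j\to j'$ of the cycle and all other blocks zero. This gives a finite game in which the players interact only along arcs of $G_\infty$, and in which player $i$ must use $k+1$ strategies.

List these games as $\Gamma^1,\Gamma^2,\ldots$, and rescale so that the payoffs of $\Gamma^m$ are at most $2^{-m}$ in absolute value. Let $\Gamma$ be the game in which $\Gamma^0,\Gamma^1,\ldots$ are played simultaneously: strategy spaces are multiplied and payoffs are added. This is a continuous game. The $m$th marginals of an equilibrium of $\Gamma$ form an equilibrium of $\Gamma^m$, because a player can alter his $m$th coordinate alone. Hence every equilibrium has $|\supp\sigma_i|\geq d_i+1$ for all $i$.

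It remains to find the rank function of $\Gamma$. Fixing the coordinates $m\geq1$ and using Proposition \ref{prop:basic}(a) shows that it is at least $r$. If $r(I,J)<\infty$, then no arc of $G_\infty$ leads from $I$ to $J$, so the games with $m\geq1$ contribute zero to the $[I,J]$ block. That block is then the block of $\Gamma^0$ with rows and columns repeated, and it has rank $r(I,J)$.

(c) For finite $\kappa_i$ this is Lemma \ref{lem:submatrix}(b). For infinite $\kappa_i$, apply that lemma with $k\to\infty$ and take a limit point.
\end{proof}

Together with Proposition \ref{prop:cycle}, this shows that a rank function guarantees a finitely supported equilibrium if and only if its graph $G_\infty$ is acyclic.

\section{Computation of Nash Equilibria}
\label{sec:comp}

As in \cite{lmm,sop}, a bound on supports leads to an enumeration algorithm. The following statement extends the bimatrix result of \cite{gjm} to any number of players.

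\begin{corollary}
Fix an integer $k$. An exact equilibrium, represented by real algebraic numbers, can be computed in polynomial time for finite games in normal form with rational payoffs and $\sum_i\kappa_i\leq k$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main} it suffices to try all supports $S_i$ with $\sum_i(|S_i|-1)\leq k$. There are at most $(1+\sum_i|C_i|)^k\prod_i|C_i|$ of them, which is polynomial in the size of the payoff tables. For each choice, we require the probabilities to be nonnegative and every strategy in $S_i$ to be a best response. These are polynomially many inequalities of degree at most $k$ in at most $k$ variables. For fixed $k$, such a system can be decided, and an algebraic solution found, in polynomial time \cite{bpr}.
\end{proof}

\section{Conclusions}

The supports which the ranks of a continuous game can force in equilibrium are described exactly by the inequalities \eqref{eq:adm}, and for a single player by the minimum cut $\kappa_i$. Separability is one way to make these cuts finite, but it is enough that every directed cycle of players contain one interaction of finite rank.

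Our optimality statements concern the class of all games with a given rank function. An individual game may do better. For example, a game with identical payoffs has a pure equilibrium whatever its ranks are. It would be interesting to find a support bound which also takes account of such relations between the payoffs of different players.

\begin{thebibliography}{99}

\bibitem{adt} A.~S. Avestimehr, S.~N. Diggavi, and D.~N.~C. Tse. Wireless network information flow: a deterministic approach. \emph{IEEE Transactions on Information Theory}, 57, 2011. arXiv:0906.5394.

\bibitem{bpr} S.~Basu, R.~Pollack, and M.-F. Roy. \emph{Algorithms in Real Algebraic Geometry}. Springer, second edition, 2006.

\bibitem{datta} R.~S. Datta. Finding all Nash equilibria of a finite game using polynomial algebra. \emph{Economic Theory}, 42, 2010.

\bibitem{dks} M.~Dresher, S.~Karlin, and L.~S. Shapley. Polynomial games. In \emph{Contributions to the Theory of Games I}. Princeton University Press, 1950.

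\bibitem{ff} M.~E. Fisher and A.~T. Fuller. On the stabilization of matrices and the convergence of linear iterative processes. \emph{Proceedings of the Cambridge Philosophical Society}, 54, 1958.

\bibitem{fort} M.~K. Fort, Jr. Essential and non essential fixed points. \emph{American Journal of Mathematics}, 72, 1950.

\bibitem{gg} D.~Gale and O.~Gross. A note on polynomial and separable games. \emph{Pacific Journal of Mathematics}, 8, 1958.

\bibitem{gjm} J.~Garg, A.~X. Jiang, and R.~Mehta. Bilinear games: polynomial time algorithms for rank based subclasses. arXiv:1109.6182, 2011.

\bibitem{glicksberg} I.~L. Glicksberg. A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points. \emph{Proceedings of the American Mathematical Society}, 3, 1952.

\bibitem{harsanyi} J.~C. Harsanyi. Oddness of the number of equilibrium points: a new proof. \emph{International Journal of Game Theory}, 2, 1973.

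\bibitem{hww} H.~Hu, J.~Wang, and M.~Wang. Algebraic degree of network games: balanced factors and strategy scaling. arXiv:2604.17741, 2026.

\bibitem{ku} S.~Kalyanaraman and C.~Umans. Algorithms for playing games with limited randomness. ECCC Report TR07-059, 2007.

\bibitem{kreps} V.~L. Kreps. Finite $N$-person non-cooperative games with unique equilibrium points. \emph{International Journal of Game Theory}, 10, 1981.

\bibitem{lmm} R.~J. Lipton, E.~Markakis, and A.~Mehta. Playing large games using simple strategies. In \emph{Proceedings of the 4th ACM Conference on Electronic Commerce}, 2003.

\bibitem{mm} R.~D. McKelvey and A.~McLennan. The maximal number of regular totally mixed Nash equilibria. \emph{Journal of Economic Theory}, 72, 1997.

\bibitem{rado} R.~Rado. A theorem on independence relations. \emph{Quarterly Journal of Mathematics}, 13, 1942.

\bibitem{rehbeck} J.~Rehbeck. Note on unique Nash equilibrium in continuous games. \emph{Games and Economic Behavior}, 110, 2018.

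\bibitem{sop} N.~D. Stein, A.~Ozdaglar, and P.~A. Parrilo. Separable and low-rank continuous games. \emph{International Journal of Game Theory}, 37, 2008. arXiv:0707.3462.

\bibitem{ys} S.~M.~S. Tabatabaei Yazdi and S.~A. Savari. A combinatorial study of linear deterministic relay networks. arXiv:0904.2401, 2009.

\end{thebibliography}

\end{document}
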